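\documentclass{amsart}
\usepackage{a4wide,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Linf}{\mathbf{L}^\infty}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title[Optimal junction controls without variation bounds]
{On the existence of optimal junction controls for conservation laws
without bounds on the total variation}
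\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 49J45, 90B20, 03C64}
\keywords{Conservation laws, traffic models, networks, nonconvex optimal
control, o-minimality.}

\begin{abstract}
We maximize an integral functional of the flux-traces at a junction with $m$
incoming and $n$ outgoing arcs, using inflow and distribution controls.
Ancona, Cesaroni, Coclite and Garavello proved that a maximizer exists among
controls of total variation at most $M$. We determine when this bound can be
removed. For polynomial, analytic and, more generally, o-minimal integrands,
three properties are equivalent: an optimal control exists for all bounded
initial data; one exists for all constant data; a finite-dimensional order
condition holds. The equivalence fails for $\mathbf C^\infty$ integrands.
For the sum and the product of the inflows, and for every piecewise affine
integrand satisfying the condition, $\BV$ data admit an optimal control of
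bounded variation. For an arbitrary continuous integrand the bound $M$ costs
at most $O(1/M)$, and this rate is sharp.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Lighthill, Whitham and Richards~\cite{LW,Ri}, the density of
cars on a road solves a scalar conservation law with concave flux. On a
network these equations leave undetermined what happens at the nodes. The
missing information may be supplied by a Riemann solver~\cite{GP}, or it may
be treated as a control, as proposed by Ancona, Cesaroni, Coclite and
Garavello~\cite{ACCG}. This paper concerns the existence of optimal controls
in the second approach.

\subsection*{Setting of the problem}
A node joins the incoming arcs $I_i=(-\infty,0)$,
$i\in\mathcal I=\{1,\dots,m\}$, to the outgoing arcs $I_j=(0,+\infty)$,
$j\in\mathcal O=\{m+1,\dots,N\}$, where $N=m+n$. On each arc
\begin{equation}\label{cl}
 \partial_tu_\ell+\partial_xf_\ell(u_\ell)=0,\qquad
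 u_\ell(0,\cdot)=\overline u_\ell .
\end{equation}
Write $\gamma_i(t)=f_i(u_i(t,0))$ for the inflows,
$\eta_j(t)=f_j(u_j(t,0))$ for the outflows, and $v=(\gamma,\eta)$. The arcs
are coupled by
\begin{equation}\label{distr}
 \eta(t)=A(t)\gamma(t),\qquad a_{ji}(t)\ge0,\qquad
 \sum_{j\in\mathcal O}a_{ji}(t)=1 .
\end{equation}
A measurable pair $(A,\gamma)$ is an \emph{admissible control} if it arises in
this way from entropy solutions of~\eqref{cl}. Given $T>0$ and a continuous
function $\J$, consider
\begin{equation}\label{problem}
 V=\sup_{(A,\gamma)}\int_0^T\J(v(t))\,dt ,
\end{equation}
and let $V_M$ be the same supremum under the constraints
$\tv\{\gamma_i\}\le M$ and $\tv\{a_{ji}\}\le M$. The model cases
in~\cite{ACCG} are the sum $\sum_i\gamma_i$ and the product
$\prod_i\gamma_i$.

\subsection*{Review of the literature}
The main existence theorem of~\cite{ACCG} says that $V_M$ is attained;
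see~\cite{ACCG2} for other functionals. Concerning $M\to\infty$,
\cite[Theorem~3.5]{ACCG} gives an alternative: either $V_M$ is eventually
constant, or it stays strictly below its limit. It does not decide which case
occurs and gives no rate.

The results without variation bounds that we know in this framework are for
$m=n=1$. Cardaliaguet and Souganidis~\cite{CS} obtain a measurable optimal flux
limiter for costs that are convex in the control. Their costs may also depend
on the density along the road, which ours do not. In~\cite{ACCG3} it is shown
that, when the two arcs have the same flux, the entropy solution maximizes the
total flow. Its flux-trace is in $\BV$ for $\BV$ data by~\cite{DMS}.

Our starting point, that the Lax--Hopf formula turns admissibility into linear
inequalities on cumulative flows, is known in traffic
engineering~\cite{Ne,CB}. It was used in~\cite{LCC} to write network control
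problems as linear programs. For linear $\J$ one obtains a separated
continuous linear program, and such programs have piecewise regular solutions
when the data are piecewise analytic or linear~\cite{Pu,We}. For nonconcave
$\J$ one obtains a nonconvex variational problem with $N$ obstacles. One-sided
constraints in nonconvex problems were studied in~\cite{AM}. Criteria for
attainment in terms of the faces of the convexified integrand go back
to~\cite{Ce,Fr}, for scalar problems without obstacles.

\subsection*{Our approach and main result}
Let $K\subset\R^N$ be the polytope of flux vectors allowed by the capacities
of the arcs and by~\eqref{distr}. For a vector of prices $p\in\R^N$ put
\[
 F(p)=\argmax_{v\in K}\{\J(v)-p\cdot v\}.
\]
Two vectors are \emph{ordered} if one dominates the other componentwise.
Existence is governed by the following condition.
\begin{itemize}
\item[\bf(C)] For every $p\in(0,\infty)^N$, either $F(p)$ is convex, or its
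convex hull contains two distinct ordered points.
\end{itemize}
For arbitrary $m$ and $n$ we prove the following.
\begin{itemize}
\item[\bf(I)] Let $\J$ be polynomial, analytic, piecewise affine or, more
generally, definable in an o-minimal structure. Then~\eqref{problem} has a
solution for all $\Linf$ data if and only if it has one for all constant data,
and if and only if {\bf(C)} holds (Theorem~\ref{main}).
\item[\bf(II)] For the sum, for the product, and for every piecewise affine
$\J$ satisfying {\bf(C)}, one has $V_M=V$ as soon as
$M\ge C(1+\tv\{\overline u\})$, with $C$ independent of $T$ and $\overline u$
(Theorems~\ref{affine} and~\ref{product}). For $\BV$ data this decides the
alternative of~\cite{ACCG} in both model cases.
\item[\bf(III)] For every continuous $\J$ and all $\Linf$ data,
$0\le V-V_M\le CT/M$ (Theorem~\ref{rate}).
\end{itemize}
Examples show that the rate in (III) is sharp and that (I) is false for
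$\mathbf C^\infty$ integrands. They also show that (II) extends neither to
$\Linf$ data nor to all concave polynomials.

As is customary in nonconvex problems, we select a solution of the relaxed
problem by a secondary criterion. Ours is to let the cars pass as late as
possible. Samples of this solution are approximately supported by strictly
decreasing prices. We show that, under {\bf(C)}, such a sequence contains only
boundedly many prices at which $F$ is not convex. Hence the selected solution
solves the original problem.

\subsection*{Organization of the paper}
Section~\ref{sec:pre} describes the admissible flux-traces and proves a lemma
on chains in definable sets. Section~\ref{sec:opt} contains the proofs of
(I)--(III), and Section~\ref{sec:ex} the examples.

\section{Preliminaries}\label{sec:pre}

Inequalities between vectors are componentwise, and $p\ll p'$ means strict
inequality in every component. We write $|v|=\sum_\ell|v_\ell|$ and
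$\one=(1,\dots,1)$. The symbol $\tv$ denotes the essential variation, summed
over the components in the case of a vector.

\subsection{Flux-traces of entropy solutions}
As in~\cite{ACCG}, we assume:
\begin{itemize}
\item[\bf(A)] $f_\ell$ is $\mathbf C^1$ and strictly concave on
$\Omega_\ell=[0,u^{max}_\ell]$, and vanishes at both endpoints.
\end{itemize}
Put $c_\ell=\max f_\ell$, $c_*=\min_\ell c_\ell$ and $c^*=\max_\ell c_\ell$.
Initial data are measurable with values in $\Omega_\ell$. An entropy solution
of~\eqref{cl} on $(0,T)\times I_\ell$ with values in $\Omega_\ell$ has a strong
trace at $x=0$~\cite{Pa}. It solves the Dirichlet problem, in the sense
of~\cite{BLN}, with this trace as boundary datum. Thus the set $\mathcal F_\ell$
of flux-traces of all such solutions is the set considered in~\cite{ACCG}.

The substitution $x\to-x$, $u\to u^{max}_\ell-u$ turns an outgoing arc into an
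incoming one and preserves the flux-trace. Accordingly, for $y>0$ we set
\[
 \varphi_i=f_i,\quad \rho_i(y)=\overline u_i(-y),\qquad\quad
 \varphi_j=f_j(u_j^{max}-\cdot\,),\quad
 \rho_j(y)=u_j^{max}-\overline u_j(y),
\]
for $i\in\mathcal I$, $j\in\mathcal O$, and define
\begin{equation}\label{E}
 \Phi_\ell(t,x)=\max_{w\in\Omega_\ell}\{t^+\varphi_\ell(w)-xw\},\qquad
 E_\ell(t)=\min_{y\ge0}\Big\{\int_0^y\rho_\ell+\Phi_\ell(t,y)\Big\}.
\end{equation}
The function $E_\ell$ is nondecreasing and Lipschitz, and $E_\ell(0)=0$. It is
the cumulative demand of an incoming arc, or the cumulative supply of an
outgoing one. The next statement is essentially known~\cite{LF,Ne,CB}; we prove
it for measurable data.

\begin{proposition}\label{traces}
A measurable function $g$ belongs to $\mathcal F_\ell$ if and only if
$0\le g\le c_\ell$ a.e.\ and $\int_0^tg\le E_\ell(t)$ for all $t\in[0,T]$.
\end{proposition}

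\begin{proof}
We may take the arc to be incoming. Drop the index and put $X(t)=\int_0^tg$.

Let $g$ be the flux-trace of $u$. There is a Lipschitz function $U$ with
$U_t=\varphi(u)$, $U_x=-u$, $U(0,-y)=\int_0^y\rho$ and $U(t,0)=X(t)$. Along
almost every segment parallel to the one from $(0,-y)$ to $(t,0)$, its time
derivative is $\varphi(u)-uy/t\le\Phi(t,y)/t$. By continuity
$X(t)\le\int_0^y\rho+\Phi(t,y)$, and so $X\le E$.

Conversely, given $g$, define for $x\le0$
\[
 U(t,x)=\min\Big\{\min_{y\ge0}\Big[\int_0^y\rho+\Phi(t,x+y)\Big],\
 \min_{0\le s\le T}\big[X(s)+\Phi(t-s,x)\big]\Big\}.
\]
We have $\Phi(t,x)=u^{max}\max\{-x,0\}$ for $t\le0$, and $\Phi(t,0)=ct^+$.
The hypotheses therefore give $U(0,-y)=\int_0^y\rho$ and
$U(t,0)=\min\{E(t),X(t)\}=X(t)$.

On $\{t>0,\,x<0\}$ each function $\phi$ in square brackets is a $\mathbf C^1$
solution of $\phi_t=\varphi(-\phi_x)$, with $-\phi_x\in\Omega$. Let
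$\Lambda=\max|\varphi'|$. If $0\le t_0<t$ and $x+\Lambda(t-t_0)<0$, then
\[
 \phi(t,x)=\min_{|z-x|\le\Lambda(t-t_0)}\{\phi(t_0,z)+\Phi(t-t_0,x-z)\},
\]
the minimum being attained along the backward characteristic. This identity is
preserved by taking minima, so it holds for $U$. Hence $u=-U_x$ is locally
given by Lax's formula~\cite{La}, and is an entropy solution with the
prescribed initial datum. Its flux-trace is $U_t(\cdot,0)=g$.
\end{proof}

\begin{lemma}\label{data}
\begin{itemize}
\item[(i)] If $\overline u_\ell$ is constant, then $E_\ell(t)=e_\ell t$, and
every $e_\ell\in[0,c_\ell]$ occurs.
\item[(ii)] $\tv\{E'_\ell\}\le\|f'_\ell\|_\infty\tv\{\overline u_\ell\}$.
\item[(iii)] Let $f_\ell(u)=4u(1-u)$, and let $g\in\mathbf C^1((0,T])$ satisfy
$0<g\le3/4$ and $tg'(t)<1/2$. Then $E_\ell'=g$ for some datum
$\overline u_\ell$, which is in $\BV$ if $g$ is.
\end{itemize}
\end{lemma}

\begin{proof}
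Let $\theta$ be the maximum point of $\varphi$. For $t>0$ and $y\ge0$ let
$\omega(t,y)\le\theta$ be the maximizer in the definition of $\Phi$. It is
nondecreasing in $t$. The function minimized in~\eqref{E} has $y$-derivative
$\rho(y)-\omega(t,y)$. If $y(t)$ is any minimizer, then
$E'(t)=\varphi(\omega(t,y(t)))$ wherever $E$ is differentiable.

(i) For constant $\rho$ one finds $E(t)=t\varphi(\min\{\rho,\theta\})$.

(ii) Let $y(t)$ be the smallest minimizer. It is nondecreasing, because
$\rho-\omega$ is nonincreasing in $t$. Put $\widetilde\rho=\min\{\rho,\theta\}$.
By minimality,
$\widetilde\rho(y(t)-)\le\omega(t,y(t))\le\widetilde\rho(y(t)+)$ if $y(t)>0$,
and $\omega(t,y(t))=\widetilde\rho(0+)$ if $y(t)=0$. While $y(t)$ is constant,
$\omega(t,y(t))$ is nondecreasing. Thus $(y(t),\omega(t,y(t)))$ runs in order
along the completed graph of $\widetilde\rho$, and the variation of its second
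component is at most $\tv\{\rho\}$.

(iii) Extend $g$ by $g(T)$ for $t>T$. The function $Y(t)=4t\sqrt{1-g(t)}$ is
strictly increasing. Define
$\rho(Y(t))=\frac12(1-\sqrt{1-g(t)})$, which equals $\omega(t,Y(t))$. Then
$\rho(y)-\omega(t,y)$ is nonpositive for $y<Y(t)$ and nonnegative for
$y>Y(t)$. So $Y(t)$ is a minimizer, and $E'=\varphi(\rho(Y))=g$.
\end{proof}

\subsection{Chains in definable sets}
Fix an o-minimal expansion of the real field; \emph{definable} refers to it.
The reader may think of semialgebraic sets. Functions that are analytic near a
compact polytope, restricted to it, are also covered~\cite{DM}. We use the
following facts from~\cite{vdD}.
\begin{itemize}
\item A definable set splits into finitely many $\mathbf C^1$ cells, compatibly
with finitely many given definable sets and so that given definable maps are
$\mathbf C^1$ on each cell.
\item $\dim(\overline S\setminus S)<\dim S$ for nonempty definable $S$.
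\item The finite members of a definable family have bounded cardinality.
\item A definable family of nonempty sets has a definable selection.
\end{itemize}
A \emph{chain} is a finite sequence $p^1\ll\dots\ll p^k$. A \emph{rising arc}
is a definable $\mathbf C^1$ map $z$ on an open interval with $z'\gg0$.

\begin{lemma}\label{chains}
If a definable set $S\subset\R^N$ contains no rising arc, then the lengths of
the chains in $S$ are bounded.
\end{lemma}

\begin{proof}
\step1 The closure $\overline S$ contains no rising arc either. Suppose that
$z$ is one. Choose a definable family $z_\varepsilon(\tau)\in S$ with
$|z_\varepsilon(\tau)-z(\tau)|<\varepsilon$. By cell decomposition there is $k$,
independent of $\varepsilon$, with the following property. The parameter
interval splits into at most $k$ points and open intervals, and on each of
these intervals $z_\varepsilon$ is $\mathbf C^1$ and every component of
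$z'_\varepsilon$ has constant sign. Fix $k+1$ parameter values. For small
$\varepsilon$ their images under $z_\varepsilon$ form a chain. Two of the values
lie in the same interval, on which therefore $z'_\varepsilon\gg0$. This is a
contradiction.

\step2 We use induction on $N$ and, for fixed $N$, on $d=\dim S$. If $N=1$ or
$d=0$, then $S$ is finite. Sets with chains of bounded length are closed under
finite unions, so we may assume that $S$ is a $\mathbf C^1$ cell.

No tangent vector of $S$ is $\gg0$. By separation, at every point there is a
nonzero normal vector $\nu\ge0$. Choose one whose support $B$ is minimal.
Decomposing again, and discarding cells of lower dimension, we may assume that
$B$ does not depend on the point. Every normal vector $\nu'$ supported in $B$
is a multiple of $\nu$, since otherwise some $\nu-t\nu'\ge0$ would have smaller
nonempty support. Hence the coordinate projection $\pi:S\to\R^B$ has constant
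rank $\#B-1$.

It follows that $\pi(S)$ is a countable union of $\mathbf C^1$ hypersurfaces
with normals $\gg0$. A rising arc meets each of them at isolated parameter
values, so it cannot lie in $\pi(S)$. Since $\pi$ maps chains to chains, the
induction on $N$ concludes the proof if $\#B<N$.

\step3 There remains the case where $S$ is a hypersurface with normals $\gg0$.
By Step~1 and induction, chains in $\overline S\setminus S$ have length at most
some $k_1$. Lines with direction $\gg0$ are transversal to $S$, so each meets
$S$ in finitely many points, and hence in at most some $k_2$ points.

Suppose that $S$ contains a chain of length $(k_1+1)(k_2+3)$. Cut it into
consecutive blocks of length $k_2+3$, and consider the open boxes spanned by
the first and last point of each block. One of these boxes, $R$, misses
$\overline S\setminus S$. So $S\cap R$ is closed in $R$, and it contains a chain
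$p^1\ll\dots\ll p^{k_2+1}$.

Choose $a,b\in R\setminus S$ with $a\ll p^1$ and $p^{k_2+1}\ll b$. Let
$z_1:[0,1]\to R$ be a $\mathbf C^1$ path from $a$ to $b$ through all the $p^k$,
with $z_1'\gg0$. Let $z_0$ be the segment from $a$ to $b$, and put
$z_s=(1-s)z_0+sz_1$ for $s\in[0,1]$. The set $\{(s,\tau):z_s(\tau)\in S\}$ is
compact and avoids $\tau=0,1$, and every $z_s$ is transversal to $S$. By the
implicit function theorem, the number of intersections of $z_s$ with $S$ is
independent of $s$. But it is at most $k_2$ for $s=0$ and at least $k_2+1$ for
$s=1$.
\end{proof}

\section{Optimization problems}\label{sec:opt}

\subsection{General setting}
In the case of \emph{free distribution}, that of~\eqref{problem}, put
\[
 K=\Big\{v=(\gamma,\eta)\in\prod_{\ell}[0,c_\ell]:\ |\gamma|=|\eta|\Big\}.
\]
We also allow a \emph{prescribed distribution}, where $A$ is a given constant
matrix as in the simulations of~\cite{ACCG}. Then $|\gamma|=|\eta|$ is replaced
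by $\eta=A\gamma$. Statements cover both cases unless we say otherwise. In both,
$K$ is a polytope containing $0$, of dimension at most $N-1$, and
$\J:K\to\R$ is continuous.

By Proposition~\ref{traces}, the flux vectors of admissible controls form the
set
\[
 \V=\Big\{v\in\Linf((0,T);K):\
 x(t)\doteq\int_0^tv\le E(t)\ \text{ for all }t\in[0,T]\Big\},
\]
which is convex and weakly-$*$ compact. In the free case a matrix is recovered
from $v$ by
\begin{equation}\label{matrix}
 a_{ji}=\eta_j/|\eta|\quad\text{if }v\ne0,\qquad\quad
 a_{ji}=1/n\quad\text{if }v=0 .
\end{equation}

Let $W$ be the concave envelope of $\J$ on $K$. By Carath\'eodory's theorem,
$W(e)$ is the maximum of $\sum\lambda_a\J(v^a)$ over convex combinations
$e=\sum\lambda_av^a$ of $N+1$ points of $K$. It is upper semicontinuous, hence
continuous because $K$ is a polytope~\cite[Theorem~10.2]{Ro}. With
$H(p)=\max_K\{\J(v)-p\cdot v\}=\max_K\{W(v)-p\cdot v\}$, we have
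\begin{equation}\label{faces}
 \argmax_{v\in K}\{W(v)-p\cdot v\}=\co F(p),\qquad
 F(p)=\co F(p)\cap\{W=\J\}.
\end{equation}
The functional $\int_0^TW(v)\,dt$ is weakly-$*$ upper semicontinuous on $\V$.
Its maximizers, which we call \emph{relaxed maximizers}, thus form a nonempty
weakly-$*$ compact set.

Given an integer $r$, we write $h=T/r$ and call $((k-1)h,kh)$ the $k$-th
\emph{time step}.

\subsection{The cost of the bound on the total variation}

\begin{theorem}\label{rate}
For every continuous $\J$, all $\Linf$ data and all $M>0$,
\[
 V=\max_{v\in\V}\int_0^TW(v)\,dt,\qquad\quad
 0\le V-V_M\le(N+1)\max\{1,c^*\}\,\frac{T\osc_K\J}{M}.
\]
\end{theorem}

\begin{proof}
Let $v$ be a relaxed maximizer and let $e_k$ be its mean on the $k$-th step.
Write $e_k=\sum_a\lambda_{ka}v^{ka}$ with
$W(e_k)=\sum_a\lambda_{ka}\J(v^{ka})$, using $N+1$ points. Let
$\widetilde v=0$ on the first step. On step $k+1$, for $1\le k<r$, let
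$\widetilde v$ take the values $v^{ka}$ on consecutive intervals of lengths
$\lambda_{ka}h$. For $t$ in step $k+1$,
\[
 \int_0^t\widetilde v\le h\sum_{l\le k}e_l=x(kh)\le E(kh)\le E(t),
\]
so $\widetilde v\in\V$. By Jensen's inequality,
\[
 \int_0^T\J(\widetilde v)\,dt=h\J(0)+h\sum_{k<r}W(e_k)
 \ge\int_0^TW(v)\,dt-h\osc_K\J .
\]
The function $\widetilde v$ and the matrix~\eqref{matrix} have at most
$(r-1)(N+1)$ jumps. With $C=(N+1)\max\{1,c^*\}$ and $r=\lfloor M/C\rfloor+1$,
the variation constraints hold and $h\le CT/M$. Since
$V_M\le V\le\int_0^TW(v)\,dt$, both assertions follow.
\end{proof}

\subsection{Existence of optimal controls}

\begin{definition}
A relaxed maximizer is \emph{latest} if, among all relaxed maximizers, it
minimizes
\[
 \mathcal X(v)=\int_0^T\one\cdot x(t)\,dt=\int_0^T(T-t)\,\one\cdot v(t)\,dt .
\]
\end{definition}

Latest maximizers exist by compactness. For $e=(e_1,\dots,e_r)\in K^r$, let
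$Y(e)$ be the set of $e'\in K^r$ such that
\[
 \sum_{k\le l}e'_k\le\sum_{k\le l}e_k\quad(l=1,\dots,r),\qquad\quad
 \sum_kW(e'_k)\ge\sum_kW(e_k).
\]

\begin{lemma}\label{sample}
Let $\overline v$ be a latest maximizer and let $r\ge1$. For a.e.\
$s\in(0,h)$, the sample $e_k=\overline v(s+(k-1)h)$, $k=1,\dots,r$, has the
following properties.
\begin{itemize}
\item[(i)] $Y(e)=\{e\}$.
\item[(ii)] $e$ is the limit, as $\varepsilon\to0$, of $r$-tuples
$e^\varepsilon$ with $e_k^\varepsilon\in\co F(p_k^\varepsilon)$ and
$p_1^\varepsilon\gg\dots\gg p_r^\varepsilon\gg0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $Y$ has nonempty values and compact graph. Hence there is a
measurable selection $e'(s)\in Y(e(s))$ minimizing
$\sum_l\sum_{k\le l}\one\cdot e'_k$. Set $v'(s+(k-1)h)=e'_k(s)$. For
$t=(l-1)h+\tau$ with $0\le\tau\le h$,
\[
 \int_0^t(v'-\overline v)=\int_0^\tau\sum_{k\le l}(e'_k-e_k)\,ds
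 +\int_\tau^h\sum_{k<l}(e'_k-e_k)\,ds\le0 .
\]
So $v'\in\V$, and $v'$ is a relaxed maximizer. As $\overline v$ is latest,
equality holds for all $t$, and $e'(s)=e(s)$ a.e. Any other element of
$Y(e(s))$ would give a strictly smaller value to the minimized sum. This
proves~(i).

(ii) Let $e^\varepsilon$ maximize
$\sum_k[W(e'_k)-\varepsilon(r+1-k)\one\cdot e'_k]$ over $e'\in K^r$, subject to
$\sum_{k\le l}e'_k\le\sum_{k\le l}e_k+\varepsilon\one$ for all $l$. The point
$e$ is strictly feasible. So there are Lagrange multipliers $\mu_l\ge0$ such
that $e^\varepsilon_k$ maximizes $W(v)-p_k^\varepsilon\cdot v$ on $K$, where
\[
 p_k^\varepsilon=\varepsilon(r+1-k)\one+\sum_{l\ge k}\mu_l .
\]
By~\eqref{faces}, $e_k^\varepsilon\in\co F(p^\varepsilon_k)$. Comparison with
$e$ shows that every limit point of $e^\varepsilon$ lies in $Y(e)=\{e\}$.
\end{proof}

We shall use the following observation repeatedly. Let $Z\subset K$ be a Borel
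set. If, for every $r$, almost every sample has at most $k_0$ entries in $Z$,
then integration in $s$ gives
\begin{equation}\label{null}
 \operatorname{meas}\{t:\overline v(t)\in Z\}\le\inf_r\frac{k_0T}{r}=0 .
\end{equation}

\begin{theorem}\label{main}
Let $\J$ be continuous and definable. The following are equivalent.
\begin{itemize}
\item[(i)] The supremum~\eqref{problem} is attained for every $T>0$ and all
$\Linf$ initial data.
\item[(ii)] For some $T>0$, it is attained for all initial data that are
constant on each arc.
\item[(iii)] Condition {\bf(C)} holds.
\end{itemize}
In this case every latest maximizer is optimal for~\eqref{problem}. The
implications {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)} hold for
every continuous $\J$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

\step1 Suppose that {\bf(C)} fails at $p\gg0$, and take
$e\in\co F(p)\setminus F(p)$. By Lemma~\ref{data}(i) there are constant data
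with $E(t)=te$. Theorem~\ref{rate} and~\eqref{faces} give
$V\ge TW(e)=T(H(p)+p\cdot e)$. On the other hand, every $v\in\V$ satisfies
\[
 \int_0^T\J(v)\,dt\le TH(p)+p\cdot x(T)\le T(H(p)+p\cdot e).
\]
An optimal $v$ must therefore take values in $F(p)$ a.e. Then $x(t)/t$ and $e$
are ordered points of $\co F(p)$, so they coincide for all $t>0$. This gives
$v=e\notin F(p)$ a.e., a contradiction. Thus (ii) implies (iii).

\step2 Assume {\bf(C)}, and consider the definable set
\[
 \Sigma=\{p\gg0:\ F(p)\text{ is not convex}\}.
\]
Suppose that $z$ is a rising arc in $\Sigma$. The locally Lipschitz function
$H\circ z$ is differentiable at some $\tau_0$. For $v\in\co F(z(\tau_0))$ we
have $H(z(\tau))\ge W(v)-z(\tau)\cdot v$, with equality at $\tau_0$. Hence
$z'(\tau_0)\cdot v=-(H\circ z)'(\tau_0)$ is the same for all such $v$. Since
$z'(\tau_0)\gg0$, no two distinct points of $\co F(z(\tau_0))$ are ordered,
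contrary to {\bf(C)}. By Lemma~\ref{chains}, chains in $\Sigma$ have length at
most some $k_0$.

\step3 Let $\overline v$ be a latest maximizer and let $e$ be a sample as in
Lemma~\ref{sample}. If $W(e_k)>\J(e_k)$, the same holds at $e_k^\varepsilon$
for small $\varepsilon$, and then $p_k^\varepsilon\in\Sigma$ by~\eqref{faces}.
So this happens for at most $k_0$ indices. By~\eqref{null},
$W(\overline v)=\J(\overline v)$ a.e., and $\overline v$ is optimal by
Theorem~\ref{rate}.
\end{proof}

\begin{corollary}\label{classes}
The supremum~\eqref{problem} is attained for all $\Linf$ data in each of the
following cases.
\begin{itemize}
\item[(a)] $\J$ is concave.
\item[(b)] The distribution is free, and
$\J(v)=\Psi(|\gamma|)+\sum_\ell\phi_\ell(v_\ell)$ is continuous and definable,
with $\phi_\ell$ concave and no condition on the shape of $\Psi$.
\item[(c)] The distribution is prescribed and $\J=\prod_i\gamma_i$.
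\end{itemize}
\end{corollary}

\begin{proof}
In case (a), $W=\J$. In the other cases we check {\bf(C)}.

(b) If $|\gamma|$ is constant on $F(p)$, then $F(p)$ is convex. Otherwise take
$v,v'\in F(p)$ with $|\gamma|<|\gamma'|$. Choose $d$ with
$0\le d\le(v'-v)^+$ whose incoming components and outgoing components both sum
to $|\gamma'|-|\gamma|$. The points $\frac12(v+v'\mp d)$ lie in $K$, have total
inflows $|\gamma|$ and $|\gamma'|$, and add up to $v+v'$. By the concavity of
the $\phi_\ell$, both lie in $F(p)$. They are distinct and ordered.

(c) On $K$ we have $p\cdot v=\widetilde p\cdot\gamma$ with
$\widetilde p\gg0$, and $H=H(p)\ge0$. Let $\gamma,\gamma'$ be maximizers. The
vector $\widehat\gamma_i=(\gamma_i\gamma'_i)^{1/2}$ is at most
$\frac12(\gamma+\gamma')$, hence feasible. By the Cauchy--Schwarz inequality,
\[
 \prod_i\widehat\gamma_i
 =(H+\widetilde p\cdot\gamma)^{1/2}(H+\widetilde p\cdot\gamma')^{1/2}
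 \ge H+\widetilde p\cdot\widehat\gamma .
\]
Equality must hold, so $\gamma$ and $\gamma'$ are proportional. Thus any two
points of $F(p)$ are ordered.
\end{proof}

\subsection{Optimal controls of bounded variation}
We begin with piecewise affine integrands, with finitely many polyhedral
pieces. All concave ones satisfy {\bf(C)}, for instance $\sum_i\gamma_i$ and
$\min_i\gamma_i$. The estimate below is in the spirit of the
Lewy--Stampacchia inequality~\cite{LS}: the second derivative of the solution
is controlled by that of the obstacle.

\begin{theorem}\label{affine}
Let $\J$ be continuous and piecewise affine, and let {\bf(C)} hold. There is a
constant $C$, depending only on $\J$, $K$ and the fluxes $f_\ell$, such that
for all $T>0$ and all $\BV$ data problem~\eqref{problem} has a solution with
\begin{equation}\label{bv}
 \tv\{\gamma\}+\tv\{A\}\le C\big(1+\tv\{\overline u\}\big).
\end{equation}
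In particular, $V_M=V$ whenever $M$ is at least the right-hand side.
\end{theorem}

\begin{proof}
\step1 The envelope $W$ is piecewise affine. Partition $K$ into finitely many
relatively open polyhedra $G$ on which $W$ is affine. For each $G$ choose an
orthonormal basis of its direction space. Let $\mathcal B$ be the finite set of
all these vectors and their opposites.

Let $v_h(p)$ be the maximizer of $W(v)-\frac h2v\cdot v-p\cdot v$ on $K$. It is
Lipschitz in $p$. Given $p$ and $\mu$, consider $\tau\mapsto v_h(p-\tau\mu)$.
When this point lies in $G$, it maximizes a quadratic function on the affine
hull of $G$. So, for a.e.\ such $\tau$, its derivative is $h^{-1}$ times the
orthogonal projection of $\mu$ on the direction space of $G$. Integrating, we
see that $v_h(p-\mu)-v_h(p)$ is a nonnegative combination of vectors
$b\in\mathcal B$ with $\mu\cdot b>0$.

Consider the pairs $S\subset\{1,\dots,N\}$, $\mathcal B'\subset\mathcal B$ for
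which some $\nu\ge0$ supported in $S$ satisfies $(\one+\nu)\cdot b>0$ for all
$b\in\mathcal B'$. For each pair fix one such vector $\nu^*$. There are
finitely many pairs, so there are $\kappa,C_0>0$ such that always
$\nu^*\le C_0\one$ and $(\one+\nu^*)\cdot b\ge\kappa|b|$ on $\mathcal B'$.

Now let $\mu$ be a positive multiple of $\one+\nu$, with $\nu\ge0$ supported in
$S$, and put $d=v_h(p-\mu)-v_h(p)$. Taking
$\mathcal B'=\{b\in\mathcal B:\mu\cdot b>0\}$, we obtain
\begin{equation}\label{key}
 \kappa|d|\le(\one+\nu^*)\cdot d\le\one\cdot d+C_0\sum_{\ell\in S}d_\ell^+ .
\end{equation}

\step2 Fix $\delta>0$ and $r$. Over $(v_1,\dots,v_r)\in K^r$, maximize
\[
 \sum_k\Big[W(v_k)-\frac h2v_k\cdot v_k-\delta h(r+1-k)\one\cdot v_k\Big]
\]
subject to $s_l\doteq E(lh)/h+\one-\sum_{k\le l}v_k\ge0$ for $l=0,\dots,r$.
The zero tuple is strictly feasible, so Lagrange multipliers exist. They give
$v_k=v_h(p_k)$ with $p_k-p_{k+1}=\delta h\one+\mu_k$, where $\mu_k\ge0$ is
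supported in $S_k=\{\ell:s_{k,\ell}=0\}$.

Let $g_k$ be the mean of $E'$ on the $k$-th step. If $1\le k<r$ and
$\ell\in S_k$, then $(s_{k+1}-2s_k+s_{k-1})_\ell\ge0$, that is,
\begin{equation}\label{LS}
 (v_{k+1}-v_k)_\ell\le(g_{k+1}-g_k)_\ell .
\end{equation}
Apply~\eqref{key} to $d=v_{k+1}-v_k$ and sum over $k$. The terms $\one\cdot d$
telescope, and we get
\begin{equation}\label{discrete}
 \kappa\sum_{k<r}|v_{k+1}-v_k|\le Nc^*+C_0\tv\{E'\}.
\end{equation}

\step3 Let $r\to\infty$. By Helly's theorem, a subsequence of the step
functions with values $v_k$ converges in $\mathbf L^1$ to some
$v^\delta\in\V$. The means of any $v\in\V$ over the time steps are feasible in
Step~2. By Jensen's inequality, $v^\delta$ therefore maximizes
$\int_0^TW(v)\,dt-\delta\mathcal X(v)$ on $\V$.

Comparison with a latest maximizer $v^*$ gives
$\mathcal X(v^\delta)\le\mathcal X(v^*)$ and
$\int_0^TW(v^\delta)\,dt\ge V-\delta\mathcal X(v^*)$. So a subsequence of
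$v^\delta$ converges in $\mathbf L^1$, as $\delta\to0$, to a latest maximizer
$\overline v$. This is optimal by Theorem~\ref{main}. By~\eqref{discrete} and
Lemma~\ref{data}(ii), $\tv\{\overline v\}\le C(1+\tv\{\overline u\})$.

\step4 It remains to estimate the matrix in the free case. Near $0$ the set $K$
coincides with a convex cone, on which $W-W(0)$ is concave and positively
homogeneous. Hence there is $r_0>0$ such that, for $v,v'\in K$ with
$|v|,|v'|<r_0$,
\[
 v+v'\in K,\qquad W(0)+W(v+v')\ge W(v)+W(v').
\]
Suppose that a sample of $\overline v$ has two entries $e_k,e_l$, $k<l$, in
$\{0<|v|<r_0\}$. Replacing them by $0$ and $e_k+e_l$ gives a second element of
$Y(e)$. Lemma~\ref{sample}(i) and~\eqref{null} thus show that $\overline v$
takes values a.e.\ in $\{0\}\cup\{v\in K:|v|\ge r_0\}$. On this set the
map~\eqref{matrix} is Lipschitz, and~\eqref{bv} follows.
\end{proof}

We turn to the product $P(\gamma)=\prod_i\gamma_i$. Here the bound on the
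inflows does not even depend on the data. Step~4 of the proof is an argument of
monotone comparative statics in the sense of~\cite{To}.

\begin{theorem}\label{product}
Let $m\ge2$, let the distribution be free, and let $\J=P(\gamma)$. Then
{\bf(C)} holds. For all $T>0$ and all $\Linf$ data, problem~\eqref{problem} has
a solution such that $t\mapsto|\gamma(t)|$ is nondecreasing and
\[
 \tv\{\gamma\}\le5mc^* .
\]
For $\BV$ data, the matrix $A$ can be chosen so that~\eqref{bv} holds, with $C$
depending only on the fluxes $f_\ell$.
\end{theorem}

\begin{proof}
Write prices as $(p,q)\in\R^m\times\R^n$, always $\gg0$. Let
$c=(c_1,\dots,c_m)$ and $Q=\prod_i[0,c_i]$. Call $\gamma\in Q\setminus\{0\}$
\emph{$p$-critical with multiplier $\lambda\ge0$} if
\begin{equation}\label{crit}
 P(\gamma)\ge p\cdot\gamma,\qquad
 \gamma_i=\min\Big\{c_i,\frac{P(\gamma)}{p_i+\lambda}\Big\}
 \quad\text{for all }i .
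\end{equation}
Then $\gamma\gg0$. An index $i$ is \emph{free} for $\gamma$ if $\gamma_i<c_i$.
We abbreviate $P=P(\gamma)$ and $P'=P(\gamma')$.

\step1 \emph{Any two $p$-critical points $\gamma,\gamma'$ are ordered.} We may
assume $\varrho=P'/P\ge1$. If $\lambda'/P'\le\lambda/P$, then
$\gamma\le\gamma'$ by~\eqref{crit}. Otherwise put $\alpha_i=p_i\gamma_i/P$, so
that $\sum\alpha_i\le1$. If $i$ is free for $\gamma$, then
$\lambda\gamma_i/P=1-\alpha_i$, and the inequality of arithmetic and geometric
means gives
\[
 \frac{\gamma_i}{\gamma_i'}\ge\frac{\gamma_i(p_i+\lambda')}{P'}
 >\frac{\alpha_i}{\varrho}+1-\alpha_i\ge\varrho^{-\alpha_i}.
\]
For the other indices, $\gamma_i/\gamma'_i\ge1\ge\varrho^{-\alpha_i}$. If some
index is free, multiplication yields $\varrho^{-1}>\varrho^{-1}$. So
$\gamma=c\ge\gamma'$.

\step2 \emph{Let $\gamma$ be $p$-critical and $\gamma'\ne c$ be $p'$-critical,
with $p'\le p$ and $|\gamma|\le|\gamma'|$. Then $\lambda\le\lambda'$.} Suppose
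that $\lambda'<\lambda$. Put $\xi_i=\gamma_i/\gamma'_i$ and
$\varrho=\prod\xi_i=P/P'$. By~\eqref{crit}, $\xi_i<\varrho$ if $i$ is free for
$\gamma'$, and $\xi_i\le1$ otherwise. At least one index is free, so
$\varrho\le1$ would give $\prod\xi_i<\varrho$. Hence $\varrho>1$, and
$\xi_i<\varrho$ for all $i$.

Put $\alpha_i=p'_i\gamma'_i/P'>0$ and $\beta_i=\lambda'\gamma'_i/P'$. Then
$\sum\alpha_i\le1$ and $\alpha_i+\beta_i\le1$, with equality in the latter for
free indices. Thus $\log\xi_i\le(\alpha_i+\beta_i)\log\xi_i$ for every $i$, and
\[
 \log\varrho\le\sum_i\alpha_i\log\xi_i+\sum_i\beta_i(\xi_i-1)
 <\log\varrho+\frac{\lambda'}{P'}\big(|\gamma|-|\gamma'|\big)\le\log\varrho .
\]
This is a contradiction.

\step3 \emph{Condition {\bf(C)}.} Let $\Gamma(p,q)$ be the set of inflows of
the points of $F(p,q)$. Let $D_q(s)$ be the minimum of $q\cdot\eta$ over
$\eta\in\prod_j[0,c_j]$ with $|\eta|=s$. It is attained by filling the outgoing
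arcs in order of increasing price, which gives a minimizer nondecreasing
in~$s$. The function $D_q$ is increasing, and it is linear on $[0,c_*]$.

Let $0\ne\gamma\in\Gamma(p,q)$. Comparison with $0$ gives $P\ge p\cdot\gamma$.
The Kuhn--Tucker conditions then show that $\gamma$ is $p$-critical, the
multiplier $\lambda$ being that of the constraint $|\gamma|=|\eta|$. Some
$\eta_j$ is positive, so $\lambda\ge q_j>0$. Moreover
\begin{equation}\label{lower}
 |\gamma|\ge c_* ,
\end{equation}
since otherwise the objective would be strictly convex along the feasible
points $\tau\gamma$, with $\tau$ near $1$.

If $\Gamma(p,q)$ is a single point, then $F(p,q)$ is convex. Otherwise, by
Step~1, it contains two distinct ordered points. Filling the outgoing arcs as
above yields two ordered points of $F(p,q)$. So {\bf(C)} holds.

\step4 \emph{If $(p',q')\ll(p,q)$, $\gamma\in\Gamma(p,q)$ and
$\gamma'\in\Gamma(p',q')$, then $|\gamma|\le|\gamma'|$.} Suppose that
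$\sigma'=|\gamma'|<\sigma=|\gamma|$. Put
\[
 R(s,p)=\max\{P(\zeta)-p\cdot\zeta:\ \zeta\in Q,\ |\zeta|\le s\}.
\]
Since $D_q$ is increasing, $\sigma$ maximizes $R(\cdot,p)-D_q$, and likewise
$\sigma'$ maximizes $R(\cdot,p')-D_{q'}$. The slopes of $D_{q'}$ are strictly
smaller than those of $D_q$. Hence
\begin{equation}\label{cross}
 R(\sigma,p)-R(\sigma',p)\ge D_q(\sigma)-D_q(\sigma')
 >D_{q'}(\sigma)-D_{q'}(\sigma')\ge R(\sigma,p')-R(\sigma',p').
\end{equation}

Let $p_\tau=p+\tau(p'-p)$. For fixed $s$, the map $\tau\mapsto R(s,p_\tau)$ is
Lipschitz. Where it is differentiable, its derivative is $(p-p')\cdot\zeta$ for
any maximizer $\zeta$, and nonzero maximizers are $p_\tau$-critical. Take a
maximizer $\zeta'$ for $\sigma'$. Either $\zeta'$ is also a maximizer for
$\sigma$, or any maximizer $\zeta$ for $\sigma$ has
$|\zeta|>\sigma'\ge|\zeta'|$, and then $\zeta\ge\zeta'$ by Step~1. In both
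cases the derivative for $\sigma$ is at least the derivative for $\sigma'$. So
$R(\sigma,p_\tau)-R(\sigma',p_\tau)$ is nondecreasing, which
contradicts~\eqref{cross}.

\step5 \emph{If $(p^1,q^1)\gg\dots\gg(p^r,q^r)$ and
$\gamma^k\in\Gamma(p^k,q^k)$, then}
\begin{equation}\label{var}
 |\gamma^1|\le\dots\le|\gamma^r|,\qquad
 \sum_{k<r}|\gamma^{k+1}-\gamma^k|\le5mc^* .
\end{equation}
The first assertion is Step~4. So the terms equal to $0$ come first and those
equal to $c$ come last. For each of the other terms fix a multiplier
$\lambda>0$, and put $w_i=\lambda/(p_i+\lambda)$ and $b=P/\lambda$. Then
$\gamma_i=\min\{c_i,bw_i\}$. By Step~2, the vectors $w\in[0,1]^m$ are
nondecreasing along the sequence.

Consider consecutive terms $\gamma,\gamma'$. If $\gamma\le\gamma'$, then
$|\gamma'-\gamma|=|\gamma'|-|\gamma|$, and these increments add up to at most
$mc^*$. Otherwise neither term is $0$ or $c$, and there are $i\ne l$ with
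$\gamma'_i>\gamma_i$ and $\gamma'_l<\gamma_l$. Since $i$ is free for $\gamma$,
\eqref{crit} gives $p_l\gamma_l\le P-p_i\gamma_i=\lambda\gamma_i$. Therefore
\[
 \frac{\gamma_l}{w_l}=\gamma_l+\frac{p_l\gamma_l}{\lambda}
 \le\gamma_l+\gamma_i\le2c^* .
\]
Since $l$ is free for $\gamma'$, we get
$b'=\gamma'_l/w'_l<\gamma_l/w_l\le\min\{b,2c^*\}$. It follows that
$(\gamma'-\gamma)^+\le b'(w'-w)$, and so
\[
 |\gamma'-\gamma|\le2|(\gamma'-\gamma)^+|\le4c^*|w'-w| .
\]
These increments add up to at most $4mc^*$, which proves~\eqref{var}.

\step6 \emph{The inflows.} Let $\overline v=(\gamma,\overline\eta)$ be a latest
maximizer. It is optimal by Theorem~\ref{main}. The conditions~\eqref{var} are
closed and convex. So they hold for $\gamma^k\in\co\Gamma(p^k,q^k)$ and, by
Lemma~\ref{sample}(ii), for almost every sample of $\gamma$. For every
$h=T/r$ we obtain
\[
 |\gamma(t)|\le|\gamma(t+h)|\ \text{ a.e.},\qquad
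 \int_0^{T-h}|\gamma(t+h)-\gamma(t)|\,dt\le5mc^*h .
\]
Thus $\sigma=|\gamma|$ is nondecreasing and $\tv\{\gamma\}\le5mc^*$.

If $\co\Gamma(p^k,q^k)$ meets $\{0<|\gamma|<c_*\}$, then by~\eqref{lower} the
set $\Gamma(p^k,q^k)$ contains both $0$ and a nonzero point. By Step~4 this
happens for at most one $k$. Lemma~\ref{sample}(ii) and~\eqref{null} give
$\sigma\in\{0\}\cup[c_*,\infty)$ a.e.

\step7 \emph{The outflows.} Let the data be in $\BV$, and let $\sigma_k$ and
$g_{k,j}$ be the means of $\sigma$ and $E_j'$ on the $k$-th step. Minimize
$\frac12\sum_{k,j}\eta_{k,j}^2$ subject to
\[
 0\le\eta_{k,j}\le c_j,\qquad \sum_j\eta_{k,j}=\sigma_k,\qquad
 h\sum_{k\le l}\eta_{k,j}\le E_j(lh).
\]
The means of $\overline\eta$ are feasible and all constraints are linear. So
the minimizer has the form
$\eta_{k,j}=\min\{c_j,(\lambda_k-q_{k,j})^+\}$. Here $q_{k,j}\ge q_{k+1,j}$,
with equality unless the last constraint is active at $(l,j)=(k,j)$.

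If $\lambda_{k+1}\ge\lambda_k$, no component decreases, and
$|\eta_{k+1}-\eta_k|=\sigma_{k+1}-\sigma_k$. If $\lambda_{k+1}<\lambda_k$, only
active components can increase, and they obey the analogue of~\eqref{LS}. As
$\sigma_{k+1}\ge\sigma_k$, we then have
$|\eta_{k+1}-\eta_k|\le2\sum_j|g_{k+1,j}-g_{k,j}|$. The total variation is
therefore at most $nc^*+2\tv\{E'\}$.

Helly's theorem gives, as $r\to\infty$, a function $\eta$ with this bound and
with $(\gamma,\eta)\in\V$. The value of the functional is unchanged.
Now~\eqref{bv} follows from Lemma~\ref{data}(ii), from~\eqref{matrix}, and from
$\sigma\in\{0\}\cup[c_*,\infty)$.
\end{proof}

\begin{remark}
Theorem~\ref{main} settles the existence of measurable optimal controls for
definable $\J$. We do not characterize the definable $\J$ for which $\BV$ data
always give an optimal control in $\BV$; Section~\ref{ex:concave} shows that
{\bf(C)} is not sufficient for this. For the product with prescribed
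distribution we have proved only measurable existence.
\end{remark}

\section{Examples}\label{sec:ex}

In all the examples $f_\ell(u)=4u(1-u)$, so that $c_\ell=1$, and the
distribution is free. The initial data are specified through $E$, by means of
Lemma~\ref{data}.

\subsection{Nonexistence, and sharpness of the rate}
Let $m=2$, $n=1$ and $\J=(\gamma_1-\gamma_2)^2$, and take constant data with
$E(t)=(t/2,t/2,t)$. Since $\J\le1$ on $K$ and $W(\frac12,\frac12,1)=1$, we have
$V=T$. For $v\in\V$ put $d=\gamma_1-\gamma_2$ and $\Delta=T-\int_0^Td^2$. The
nonnegative functions $t/2-x_1(t)$ and $t/2-x_2(t)$ add up to
$\int_0^t(1-|\gamma|)$, which is at most $\Delta$ because $d^2\le|\gamma|\le1$.
Hence $|x_1-x_2|\le\Delta$.

If $\Delta=0$, then $d=0$ a.e., which is absurd. So there is no optimal control,
not even a measurable one. If $\tv\{\gamma_i\}\le M$, integration by parts gives
\[
 T-\Delta=\int_0^Td\,(x_1-x_2)'\,dt\le(1+2M)\Delta .
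\]
Thus $V-V_M\ge T/(2M+2)$, and the rate in Theorem~\ref{rate} is sharp.

Monotonicity of $\J$ does not help. For $\gamma_1^2+\gamma_2^2$ and for
$\max\{\gamma_1,\gamma_2\}$ one has $F(\frac14\one)=\{(1,0,1),(0,1,1)\}$, so
{\bf(C)} fails.

\subsection{Definability cannot be replaced by smoothness}
Let $m=3$, $n=1$ and $T=1/20$. We identify $K$ with the simplex
$\{\gamma\ge0,\ |\gamma|\le1\}$. Let $Z\subset[1/4,3/10]$ be a Cantor set of
positive measure. Placing two disjoint small bumps in each gap of $Z$, we
obtain nonnegative $\alpha_1,\alpha_2\in\mathbf C_c^\infty(\R)$ with
$\alpha_1\alpha_2=0$, whose supports both contain $Z$. For small
$\varepsilon>0$ put
\[
 a(s)=\Big(1-\varepsilon\int_0^s\alpha_1,\ 1-\varepsilon\int_0^s\alpha_2,\
 1-s\Big),\qquad
 W_0(\gamma)=\min_{s\in\R}\Big\{a(s)\cdot\gamma+\frac{s^2}2\Big\}.
\]
The expression in braces is uniformly convex in $s$. Its minimizer $s(\gamma)$
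is the solution of
\[
 s=\gamma_3+\varepsilon\alpha_1(s)\gamma_1+\varepsilon\alpha_2(s)\gamma_2 .
\]
So $W_0$ is smooth and concave, and it is affine on each plane $s(\gamma)=s$.
As $\alpha_1\alpha_2=0$, each of these planes is parallel to the first or to
the second axis.

Let $B$ be the open Euclidean ball of radius $1/10$ about
$(\frac14,\frac14,\frac14)$. Its closure lies in the interior of $K$. Set
$\J=W_0-\chi$, where $\chi\ge0$ is smooth and positive exactly on $B$. Every
point of $B$ lies on a chord of $B$ with ordered endpoints along which $W_0$ is
affine. Hence $W=W_0$, and {\bf(C)} holds by~\eqref{faces}.

For constant data an optimal control exists. Indeed, by Jensen's inequality
some relaxed maximizer is constant. If its value lies in $B$, use first the
lower and then the upper endpoint of its chord, for times that preserve the
mean.

Now take $E_4(t)=t$ and $(E_1,E_2,E_3)'=\overline\gamma$, where
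\[
 \overline\gamma(t)=\Big(\frac14,\ \frac14,\
 \frac14+t-\frac\varepsilon4(\alpha_1+\alpha_2)\Big(\frac14+t\Big)\Big)\in B .
\]
This control is admissible, and $s(\overline\gamma(t))=\frac14+t$. The prices
$p(t)=a(\frac14+t)$ satisfy $p\gg0$ and $p'\le0$. For any admissible $\gamma$,
\begin{align*}
 \int_0^T\big[W(\gamma)-W(\overline\gamma)\big]\,dt
 &\le\int_0^Tp\cdot(\gamma-\overline\gamma)\,dt\\
 &=\sum_{i=1}^3\Big[p_i(T)(x_i-E_i)(T)-\int_0^Tp_i'\,(x_i-E_i)\,dt\Big]\le0 .
\end{align*}
So $V=\int_0^TW(\overline\gamma)\,dt$. An optimal control must satisfy
$\J(\gamma)=W(\gamma)$ a.e., and $x_i=E_i$ on the support of $p_i'$. All three
supports contain $Z-\frac14$, so $\gamma=\overline\gamma\in B$ a.e.\ on this set
of positive measure. There $\J<W$, a contradiction.

Thus, for this $\mathbf C^\infty$ integrand, statements (ii) and (iii) of
Theorem~\ref{main} hold, while (i) fails for a $\BV$ datum.

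\subsection{Bounded data do not suffice for $\BV$ controls}
Let $m=2$, $n=1$ and $\J=\gamma_1+\gamma_2$. Take $E_3(t)=t$ and
$E'_{1,2}(t)=\frac12\pm\frac1{10}\sin\log t$. Then $V=T$, and an optimal
control satisfies $x_1+x_2=t=E_1+E_2$. This forces $\gamma_i=E_i'\notin\BV$.
Since $V_M$ is attained~\cite{ACCG}, $V_M<V$ for every $M$.

\subsection{Concavity does not suffice for $\BV$ controls}\label{ex:concave}
Let $m=1$, $n=2$, $T=1/4$ and $\J=2\gamma-\gamma^2$. Take $\BV$ data with
$E_1(t)=t$ and $E'_{2,3}(t)=t(1\pm\frac12\sin\log t)$. The choice $\gamma=2t$,
$\eta=(E_2',E_3')$ is admissible. Every admissible control has
$x_1=x_2+x_3\le t^2$, so
\[
 \int_0^T\big[\J(\gamma)-\J(2t)\big]\,dt
 =x_1(T)-T^2+4\int_0^T(x_1-t^2)\,dt-\int_0^T(\gamma-2t)^2\,dt\le0 .
\]
Equality forces $\gamma=2t$, and then $\eta=(E_2',E_3')$. The unique optimal
control therefore has $a_{21}(t)=\frac12+\frac14\sin\log t\notin\BV$. Again
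$V_M<V$ for every $M$.

\end{document}
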